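\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\capa}{Cap}

\title[DLA on general graphs]{Diffusion limited aggregation on general graphs: the exponent two thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the growth of diffusion-limited aggregation on an arbitrary graph in terms of capacities and resistances. On every transient graph of bounded degree, $n$ particles form an aggregate of diameter $o(n^{2/3})$, and the exponent $\frac23$ is attained on a tree. We also extend Kesten's bounds to the uniform infinite planar triangulation and to transitive graphs of polynomial growth.
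\end{abstract}

\maketitle

\section{Introduction}

In diffusion-limited aggregation (DLA), due to Witten and Sander \cite{WS}, a cluster grows from one vertex of a graph. Random walkers are released from infinity one at a time. A walker about to step into the cluster stops instead, and the vertex where it stands joins the cluster. The edges of the suppressed steps form a tree. After $n$ particles, let $D_n$ be the radius of the cluster in the metric of the graph and let $H_n$ be the height of the tree, so that $D_n\le H_n\le n$. The formal definition is in \S\ref{sec:defs}.

The basic result on the model is Kesten's theorem \cite{K87,K90}: on $\Z^d$ one has $D_n\le Cn^{2/(d+1)}$, with a logarithmic correction when $d=3$. Its proof uses estimates of harmonic measure which are particular to the lattice. We ask on which graphs the theorem remains true, and how fast DLA can grow when nothing is known about the geometry. Below, $R(0,x)$ is the effective resistance between the root and $x$, and $|x|$ is their graph distance.

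\begin{thm}\label{T:all}
The following statements about DLA on a graph $G$ hold almost surely.
\begin{enumerate}
\item\label{c:trans} If $G$ is transient and has bounded degree, then $H_n=o(n^{2/3})$.
\item\label{c:tree} There is a transient tree of maximal degree $3$ on which $D_n\ge cn^{2/3}/\log n$ for all large $n$.
\item\label{c:rec} Let $G$ be recurrent, with bounded degree. If $R(0,x)\le C|x|^\zeta$ for some $\zeta\in(0,1]$, then $H_n=O(n^{2/(3-\zeta)})$. If $R(0,x)=o(|x|)$, then $H_n=o(n)$.
\item\label{c:uipt} If $G$ is the uniform infinite planar triangulation (UIPT), then $H_n\le n^{2/3+o(1)}$.
\item\label{c:poly} If $G$ is vertex-transitive, with polynomial volume growth of degree $d\ge4$, then $D_n=O(n^{2/(d+1)})$.
\end{enumerate}
\end{thm}

The first two clauses answer the extremal question: over transient graphs of bounded degree, the largest growth exponent of DLA is exactly $\frac23$. So the exponent which Kesten found in the plane needs neither planarity nor any regularity. Some control of the degrees is necessary. A ray whose $k$th edge is replaced by $k^2$ parallel edges is transient, and has $D_n=n$.

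Benjamini and Yadin \cite{BY} began the extension of Kesten's theorem to other graphs. Their method requires control of the heat kernel, whereas clause \ref{c:trans} requires none. For transitive graphs with growth of degree $d\ge4$ they obtain the exponent $2/d$, which clause \ref{c:poly} improves. On the Heisenberg group, for instance, $\frac12$ becomes $\frac25$.

On random planar maps, Gwynne and Pfeffer \cite{GP} found the exponent of the external diameter of DLA on the spanning-tree-weighted map. They use a relation with loop-erased walk which is special to that map. Mithal \cite{M} recently obtained bounds on the internal diameter for maps which satisfy an invariance principle. Clause \ref{c:uipt} assumes no invariance principle, and bounds both diameters. We know of no earlier bound with an exponent below $1$ on the UIPT.

We do not improve the known bounds for the radius on $\Z^d$ itself. Nor do we claim that clauses \ref{c:rec}--\ref{c:poly} are sharp.

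\subsection{Proof ideas}

We start from the approach of Amir, Angel and Kozma \cite{AAK} to long-range DLA on $\Z$. They write the gluing measure as an escape probability divided by the capacity of the aggregate, and then control the diameter by following the capacity through time. For this they show that a new point raises the capacity by a product of two escape probabilities \cite[Lemma 10]{AAK}.

That identity uses only reversibility. Let $\omega_k$ be the conditional probability that the $k$th particle had of arriving where it did. The identity shows that this particle lowers the resistance between the aggregate and infinity by at least a constant times $\omega_k^2$. On a transient graph there is only a finite amount of resistance to use up, so
\[
\sum_k\omega_k^2<\infty.
\]
On the other hand, a branch of length $L$ can be completed within $n$ steps only if its particles typically had $\omega_k$ of order at least $L/n$. Such a branch costs $L^3/n^2$, and this gives the exponent $\frac23$.

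The use of capacity increments to estimate DLA goes back to Halsey \cite{H}. Losev and Smirnov \cite{LS} made it rigorous on $\Z^2$ and $\Z^3$, and reproved Kesten's bounds there by the comparison just described. Section \ref{sec:ineq} is their argument, in a form which does not refer to a lattice. Clauses \ref{c:tree}, \ref{c:uipt} and \ref{c:poly} each need something more.

For clause \ref{c:tree} we build a barely transient tree with a distinguished ray. The ray loses current to its side branches at the rate which makes the comparison above tight.

On a recurrent graph the total resistance is infinite, and we must bound the part used up by time $n$. This is at most the maximum of the potential kernel over the aggregate. The aggregate might seek out vertices where the kernel is exceptionally large. We use planarity to show that the UIPT has no such vertices.

In more than three dimensions the cost of a single branch no longer gives Kesten's exponent. There we show that the aggregate must also pile up mass along the whole length of the branch.

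\subsection{What is where?}

Sections \ref{sec:defs} and \ref{sec:ineq} are used throughout, and contain the proofs of clauses \ref{c:trans} and \ref{c:rec}. The remaining three sections may be read in any order. Apart from textbook facts on electrical networks, for which see \cite{LP}, we use outside results only to check that the UIPT and transitive graphs satisfy the hypotheses of Theorems \ref{T:planar} and \ref{T:green}.

\subsection{Notations}

The graph $G=(V,E)$ is infinite, connected and locally finite. It may have multiple edges but has no loops. Its root is denoted by $0$ and its metric by $\rho$. We write $|x|=\rho(0,x)$, $B(x,r)$ for the closed ball, and $B(r)=B(0,r)$. For $A\subset V$, let $\partial A$ be the set of edges with exactly one end in $A$. For $e\in\partial A$, that end is $e^-$ and the other is $e^+$.

Let $X$ be simple random walk on $G$. Put
\[
\tau_A=\inf\{n\ge0:X_n\in A\},\qquad T_A=\inf\{n>0:X_n\in A\}.
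\]
The escape probability is $E_A(x)=\P_x(T_A=\infty)$. The Green function
\[
g_A(x,y)=\frac1{\deg y}\sum_{n\ge0}\P_x(X_n=y,\ n<\tau_A)
\]
is symmetric in $x$ and $y$. We write $g_0$ for $g_{\{0\}}$ and, on a transient graph, $g$ for $g_\emptyset$. If $x\notin A$ has a neighbour in $A$, then each visit to $x$ is followed by a step into $A$ with probability at least $1/\deg x$. Hence for such $x$,
\begin{equation}\label{eq:g1}
g_A(x,x)\le1.
\end{equation}

Every edge has unit resistance. We denote effective resistance by $R(\cdot,\cdot)$ and the Dirichlet form by $\En(f,h)=\sum_e\nabla f(e)\nabla h(e)$, with $\En(f)=\En(f,f)$. The letters $C$ and $c$ denote positive constants which depend only on the rooted graph and may change from line to line. By $a\approx b$ we mean $cb\le a\le Cb$.

\section{Gluing measures}\label{sec:defs}

For each finite set $A$ containing $0$ we define a probability measure $\mu_A$ on $\partial A$. It is the law of the edge by which a walker from infinity enters $A$.

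Suppose first that $G$ is transient. Set
\begin{equation}\label{eq:glue}
\capa A=\sum_{y\in A}\deg(y)E_A(y)=\sum_{e\in\partial A}E_A(e^+),
\qquad \mu_A(e)=\frac{E_A(e^+)}{\capa A}.
\end{equation}
This is the gluing formula of \cite[Lemma 5]{AAK}. On a general graph it is the limiting entrance law of a walk started from the complement of a large ball, collapsed to one vertex. Decomposing a walk at its last visit to $A$ gives
\begin{equation}\label{eq:last}
\P_z(\tau_A<\infty)=\sum_{y\in A}g(z,y)\deg(y)E_A(y).
\end{equation}

Now suppose that $G$ is recurrent. Since $g_0(x,z)\le g_0(x,x)=R(0,x)$, we can choose vertices $z_j$ with $|z_j|\to\infty$ such that
\begin{equation}\label{eq:a}
a(x):=\lim_{j\to\infty}g_0(x,z_j)
\end{equation}
exists for all $x$. Fix any such sequence; our results hold for every choice. We call $a$ the potential kernel. It satisfies
\begin{equation}\label{eq:aprop}
0\le a(x)\le R(0,x),\qquad \E_xa(X_1)-a(x)=\frac{\1_{\{x=0\}}}{\deg 0}.
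\end{equation}

A walk from $z\notin A$ enters $A$ by the edge $e$ with probability $g_A(z,e^+)$. The strong Markov property gives
\begin{equation}\label{eq:markov}
g_A(x,z)=g_0(x,z)-\E_xg_0(X_{\tau_A},z).
\end{equation}
Thus the limit
\[
\mu_A(e):=\lim_{j\to\infty}g_A(e^+,z_j)
\]
exists, and it is a probability measure because $\partial A$ is finite. Whenever harmonic measure from infinity exists, it is equal to $\mu_A$.

\begin{defn*}
Let $x_0=0$ and $A_0=\{0\}$. Given the first $n-1$ steps, draw $e_n$ from $\mu_{A_{n-1}}$, and put
\[
x_n=e_n^+,\qquad A_n=A_{n-1}\cup\{x_n\},\qquad \omega_n=\mu_{A_{n-1}}(e_n).
\]
Let $\F_n$ be the $\sigma$-field of the first $n$ steps. A \emph{branch} of length $L$ in $A_n$ is a sequence $0\le k_0<k_1<\dots<k_L\le n$ such that $e^-_{k_j}=x_{k_{j-1}}$ for $1\le j\le L$. The height $H_n$ is the greatest length of a branch in $A_n$, and $D_n=\max_{x\in A_n}|x|$.
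\end{defn*}

\section{Inequalities}\label{sec:ineq}

\subsection{The cost of a particle}

The two lemmas here are deterministic. The first begins with the identity of \cite[Lemma 10]{AAK}, which we reprove for a general graph.

\begin{lemma}\label{L:trans}
If $G$ is transient, then for $m<n$,
\[
\sum_{k=m+1}^n\omega_k^2\le\frac2{\capa A_m}-\frac2{\capa A_n}.
\]
\end{lemma}

\begin{proof}
Let $A$ be finite, $x\notin A$ and $A'=A\cup\{x\}$. Multiply \eqref{eq:last} by $\deg(z)E_{A'}(z)$ and sum over $z\in A'$. The left side becomes $\capa A'-\deg(x)E_{A'}(x)E_A(x)$. By the symmetry of $g$, and \eqref{eq:last} for $A'$, the right side becomes $\capa A$. A decomposition at the last visit to $x$ gives $E_A(x)=g_A(x,x)\deg(x)E_{A'}(x)$. Therefore
\begin{equation}\label{eq:incr}
\capa A'-\capa A=\deg(x)E_A(x)E_{A'}(x)=\frac{E_A(x)^2}{g_A(x,x)}.
\end{equation}

Take $A=A_{k-1}$ and $x=x_k$, and write $\kappa=\capa A$ and $p=E_A(x)$. Then $\omega_k=p/\kappa$ and $p^2\le p\le\kappa$. By \eqref{eq:g1} and \eqref{eq:incr},
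\[
\frac1{\capa A_{k-1}}-\frac1{\capa A_k}\ge\frac1\kappa-\frac1{\kappa+p^2}
=\frac{p^2}{\kappa(\kappa+p^2)}\ge\frac{\omega_k^2}2.
\]
It remains to sum over $k$.
\end{proof}

\begin{lemma}\label{L:rec}
If $G$ is recurrent, then $\sum_{k=1}^n\omega_k^2\le\max_{x\in A_n}a(x)$.
\end{lemma}

\begin{proof}
Let $z\notin A_n$, and take $A=A_{k-1}$ and $x=x_k$ for some $k\le n$. The visits to $z$ which are lost when $x$ is added to $A$ are those which come after $\tau_{\{x\}}$. Hence, using \eqref{eq:g1},
\[
g_{A_{k-1}}(z,z)-g_{A_k}(z,z)=\P_z(\tau_{\{x\}}<\tau_A)\,g_A(x,z)
=\frac{g_A(x,z)^2}{g_A(x,x)}\ge g_A(x,z)^2.
\]
Summing over $k$ and applying \eqref{eq:markov} gives
\[
\sum_{k=1}^ng_{A_{k-1}}(x_k,z)^2\le g_0(z,z)-g_{A_n}(z,z)
=\E_zg_0(X_{\tau_{A_n}},z)\le\max_{x\in A_n}g_0(x,z).
\]
Now put $z=z_j$ and let $j\to\infty$.
\end{proof}

\subsection{From capacity to height}

The next lemma makes no assumption on the graph.

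\begin{lemma}\label{L:branch}
Almost surely, for all large $n$, every branch $k_0<\dots<k_L$ in $A_n$ with $L\ge\log n$ satisfies
\[
L^3\le e^{10}\Delta^2n^2\sum_{j=1}^L\omega_{k_j}^2,
\]
where $\Delta$ is the largest degree among $x_{k_0},\dots,x_{k_L}$.
\end{lemma}

\begin{proof}
For a deterministic sequence $\mathbf k=(k_0<\dots<k_L)$ put
\[
Y_{\mathbf k}=\prod_{j=1}^L\frac{\1\{e^-_{k_j}=x_{k_{j-1}}\}}{\omega_{k_j}\deg x_{k_{j-1}}}.
\]
Condition on $\F_{k_j-1}$. The first $j-1$ factors are then known. Each edge at $x_{k_{j-1}}$ contributes at most $1/\deg x_{k_{j-1}}$ to the conditional mean of the $j$th factor, since its probability cancels with $\omega_{k_j}$. So that conditional mean is at most $1$, and hence $\E Y_{\mathbf k}\le1$.

For $1\le L\le n$ there are $\binom{n+1}{L+1}\le n\binom nL$ such sequences in $\{0,\dots,n\}$. By Markov's inequality, the probability that $Y_{\mathbf k}>n^4\binom nL$ for some $L$ and $\mathbf k$ is at most $n^{-2}$. By Borel--Cantelli, for all large $n$ every branch in $A_n$ satisfies
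\[
\prod_{j=1}^L\omega_{k_j}\ge\Delta^{-L}n^{-4}\binom nL^{-1}\ge n^{-4}\Big(\frac L{e\Delta n}\Big)^L.
\]
If $L\ge\log n$ then $n^{-4}\ge e^{-4L}$, so the geometric mean of the $\omega_{k_j}$ is at least $L/(e^5\Delta n)$. Their quadratic mean is no smaller, which is the claim.
\end{proof}

\begin{proof}[Proof of clauses \ref{c:trans} and \ref{c:rec} of Theorem~\ref{T:all}]
Let the degrees be at most $\Delta$. Take a longest branch in $A_n$, and cut it at its last vertex which belongs to $A_m$. The first part has length at most $H_m$. The edges of the second part all arrived after step $m$. By Lemma~\ref{L:branch}, for all large $n$ and all $m<n$,
\begin{equation}\label{eq:height}
H_n\le H_m+\log n+\Big(e^{10}\Delta^2n^2\sum_{k=m+1}^n\omega_k^2\Big)^{1/3}.
\end{equation}

If $G$ is transient then $\sum_k\omega_k^2<\infty$ by Lemma~\ref{L:trans}. Divide \eqref{eq:height} by $n^{2/3}$, let $n\to\infty$, and then let $m\to\infty$. This gives clause \ref{c:trans}.

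If $G$ is recurrent, take $m=0$. By Lemma~\ref{L:rec} and \eqref{eq:aprop},
\begin{equation}\label{eq:recbound}
H_n\le\log n+Cn^{2/3}\max_{|x|\le H_n}R(0,x)^{1/3}.
\end{equation}
The first assumption in clause \ref{c:rec} turns this into $H_n\le\log n+Cn^{2/3}H_n^{\zeta/3}$, so $H_n=O(n^{2/(3-\zeta)})$. Under the second assumption the maximal resistance in \eqref{eq:recbound} is $o(n)$, so $H_n=o(n)$.
\end{proof}

A lower bound on the capacity improves the exponent further.

\begin{coro}\label{C:theta}
Let $G$ be transient with bounded degree. Suppose that for some $\theta\in(0,1]$, every finite connected set $A$ containing $0$ has $\capa A\ge c|A|^\theta$. Then $H_n=O(n^{(2-\theta)/3})$ almost surely.
\end{coro}

\begin{proof}
By \eqref{eq:height} and Lemma~\ref{L:trans}, $H_{2n}-H_n\le Cn^{(2-\theta)/3}$ for all large $n$. Sum this over powers of $2$.
\end{proof}

On $\Z^3$ one may take $\theta=\frac13$, so the branches have length $O(n^{5/9})$. On $\Z^2$, and on any recurrent graph of bounded degree whose resistances grow logarithmically, \eqref{eq:recbound} gives $H_n=O(n^{2/3}(\log n)^{1/3})$.

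\begin{rem*}
Many authors stop the walker one step earlier, when it first visits a neighbour of the aggregate. Let $\bar A$ consist of $A$ and its neighbours. Under that rule $e$ is drawn from $\mu_{\bar A}$ and $e^-$ is added to $A$. The set $\bar A$ then gains $e^+$, and possibly other vertices, so Lemmas \ref{L:trans} and \ref{L:rec} hold for the sets $\bar A_n$. A particle now has at most $\Delta^2$ edges by which it can acquire a child. Thus the bounds of this section hold for that rule too, with $\Delta^2$ in place of $\Delta$.
\end{rem*}

\section{A fast tree}\label{sec:tree}

Let $S$ be a spherically symmetric rooted tree in which every vertex has one or two children, and whose $r$th level has size
\[
N_r\approx(r+2)\log^2(r+2).
\]
Let $S_r$ be the subtree formed by one vertex of level $r$ and its descendants. Take a ray $0=v_0,v_1,v_2,\dotsc$, and for each $k\ge0$ join $v_k$ by an edge to the root of a new copy of $S_{k+1}$. We call this edge together with the copy the $k$th \emph{tooth}. The resulting tree $G$ has maximal degree $3$.

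By symmetry, the resistance from $v_k$ to infinity within the $k$th tooth is
\begin{equation}\label{eq:tooth}
1+\sum_{r>k+1}\frac{N_{k+1}}{N_r}\le C(k+2)\log(k+2).
\end{equation}
In particular $G$ is transient.

\begin{lemma}\label{L:ball}
In this tree $\capa B(n)\le C\log n$ for all $n\ge2$.
\end{lemma}

\begin{proof}
Since $\sum_k1/N_k<\infty$, the number of vertices of $G$ at distance $r$ from $0$ is
\[
M_r=1+\sum_{k<r}\frac{N_r}{N_{k+1}}\le CN_r.
\]
The reciprocal of $\capa B(n)$ is the resistance from $B(n)$ to infinity. By the Nash-Williams inequality this is at least $\sum_{r>n}1/M_r\ge c/\log n$.
\end{proof}

\begin{proof}[Proof of clause \ref{c:tree} of Theorem~\ref{T:all}]
Fix a large $n$ and put $L=n^{2/3}/\log n$. Consider a step $i<n$ at which $A_i$ contains $v_0,\dots,v_k$ but not $v_{k+1}$, where $k\le L$. No descendant of $v_{k+1}$ belongs to $A_i$. Hence $E_{A_i}(v_{k+1})$ is the probability that a walk from $v_{k+1}$ never visits $v_k$. This probability is $1/R_k$, where $R_k$ is the resistance from $v_k$ to infinity in the subtree formed by $v_k$, $v_{k+1}$ and the descendants of $v_{k+1}$.

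Let $m=\lceil n^{1/3}\rceil$. Send a unit flow from $v_k$ along the ray, and let an amount $1/m$ leave through each of the next $m$ teeth. By \eqref{eq:tooth} each of these teeth has resistance at most $Cn^{2/3}$. Thomson's principle gives
\[
R_k\le m+m\cdot m^{-2}\cdot Cn^{2/3}\le Cn^{1/3}.
\]
Capacity is increasing, by \eqref{eq:incr}, and $A_i\subset B(n)$. So \eqref{eq:glue} and Lemma~\ref{L:ball} give
\[
\P(x_{i+1}=v_{k+1}\mid\F_i)\ge\frac{c}{n^{1/3}\log n}.
\]
Thus, until it exceeds $L$, the progress of the aggregate along the ray dominates the number of successes in independent trials with this probability. The expected number of successes in $n$ trials is $cL$. By Chernoff's bound, $\P(D_n<c'L)\le e^{-c'L}$ for some $c'>0$. These probabilities are summable in $n$.
\end{proof}

\section{Random planar maps}\label{sec:planar}

In this section $G$ is a recurrent, one-ended triangulation of the plane. Let $B^\bullet(s)$ be the union of $B(s)$ with the finite components of its complement.

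The resistance estimates available for random maps concern balls about the root, whereas Lemma~\ref{L:rec} calls for a bound at every vertex of the aggregate. The following length--area argument bridges the gap.

\begin{lemma}\label{L:planar}
For integers $1\le r<s$,
\[
\max_{x\in B(r)}a(x)\le\max\Big\{2R\big(0,V\setminus B^\bullet(s)\big),\ \frac4{R\big(B(r),V\setminus B(s)\big)}\Big\}.
\]
\end{lemma}

\begin{proof}
Denote the left side by $\lambda$, and assume that $\lambda>2R(0,V\setminus B^\bullet(s))$.

We first find one path on which $a$ is high and one on which it is low. Let $y\in B(r)$ have $a(y)=\lambda$. The component of $\{a\ge\lambda\}$ containing $y$ does not contain $0$, so $a$ is harmonic on it. By the maximum principle this component is infinite. Hence there is an infinite path from $y$ along which $a\ge\lambda$.

Next let $U$ be the component of $\{a<\lambda/2\}$ containing $0$. If $U\subset B^\bullet(s)$, then \eqref{eq:aprop} and optional stopping give
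\[
\lambda/2\le\E_0a(X_{\tau_{V\setminus U}})=g_{V\setminus U}(0,0)=R(0,V\setminus U)\le R\big(0,V\setminus B^\bullet(s)\big),
\]
contrary to our assumption. Hence there is a path from $0$ to $V\setminus B^\bullet(s)$ along which $a<\lambda/2$.

Let $f=\min(a,\lambda)$. We claim that
\begin{equation}\label{eq:energy}
\En(f)\le\lambda.
\end{equation}
The function $v=g_0(\cdot,z)$ is the voltage of the unit current from $z$ to $0$. So $\En(v,\phi)=\phi(z)-\phi(0)$ for finitely supported $\phi$. Since $G$ is recurrent, this extends to every $\phi$ of finite energy. For $\phi=\min(v,\lambda)$ we have $(\nabla\phi)^2\le\nabla v\,\nabla\phi$ on each edge, and so $\En(\phi)\le\En(v,\phi)\le\lambda$. Now \eqref{eq:energy} follows from \eqref{eq:a} and Fatou's lemma.

Let $F$ be $0$ on $B(r)$, be $1$ outside $B(s)$, and be harmonic elsewhere. Then $\En(F)=1/R(B(r),V\setminus B(s))$. For $t\in(0,1)$ let $U_t$ be the component of $\{F\le t\}$ containing $B(r)$. Let $W_t$ be the infinite component of $V\setminus U_t$, and put $\Pi_t=\partial W_t$. Every edge of $\Pi_t$ has $F\le t$ at one end and $F>t$ at the other.

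Both $W_t$ and its complement are connected. So $\Pi_t$ is a finite minimal cut, and its dual edges form a cycle. Consecutive edges of this cycle lie on a common triangle, and therefore share a vertex. Thus the edges of $\Pi_t$ form a connected subgraph of $G$.

The set $W_t$ contains $V\setminus B^\bullet(s)$ and is disjoint from $B(r)$. Hence both of our paths use an edge of $\Pi_t$. So this connected subgraph has a vertex with $f=\lambda$ and a vertex with $f<\lambda/2$, and
\[
\sum_{e\in\Pi_t}|\nabla f(e)|\ge\lambda/2.
\]
An edge $e$ belongs to $\Pi_t$ for a set of $t$ of measure at most $|\nabla F(e)|$. Integrating over $t$, and using Cauchy--Schwarz and \eqref{eq:energy}, we get
\[
\lambda/2\le\sum_e|\nabla F(e)|\,|\nabla f(e)|\le\sqrt{\lambda\,\En(F)}.
\]
Hence $\lambda\le4\En(F)$.
\end{proof}

\begin{thm}\label{T:planar}
Let $G$ be a recurrent, one-ended triangulation of the plane. Suppose that, as $r\to\infty$,
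\begin{enumerate}
\item[(a)] $|B^\bullet(r)|\le r^C$;
\item[(b)] all degrees in $B(r)$ are at most $r^{o(1)}$;
\item[(c)] $R(0,V\setminus B(r))\le r^{o(1)}$ and $R(B(r),V\setminus B(r^2))\ge r^{-o(1)}$.
\end{enumerate}
Then $H_n\le n^{2/3+o(1)}$ almost surely.
\end{thm}

\begin{proof}
The set $B^\bullet(n^2)$ is connected and contains $0$, so by (a) it lies in $B(n^{2C})$. By (c) and Lemma~\ref{L:planar}, with $r=n$ and $s=n^2$, the maximum of $a$ over $B(n)$ is at most $n^{o(1)}$. Since $A_n\subset B(n)$, Lemma~\ref{L:rec} gives $\sum_{k\le n}\omega_k^2\le n^{o(1)}$. Now apply Lemma~\ref{L:branch}, together with (b), to a longest branch.
\end{proof}

\begin{proof}[Proof of clause \ref{c:uipt} of Theorem~\ref{T:all}]
We take the UIPT of type II, which has multiple edges but no loops, and use the following published results.
\begin{itemize}
\item It is almost surely one-ended, and the degree of its root has an exponential tail \cite{AS}.
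\item It is almost surely recurrent \cite{GN}.
\item Almost surely $|B^\bullet(r)|\le r^{4+o(1)}$ \cite{A}.
\item Its resistance exponent is zero. That is, for each $\delta\in(0,1)$, almost surely for all large $r$,
\[
r^{-\delta}\le R\big(B(r^{1-\delta}),V\setminus B(r)\big)\le R\big(0,V\setminus B(r)\big)\le r^\delta.
\]
This is due to Lee \cite{L}, building on Gwynne and Miller \cite{GM}.
\end{itemize}
The third item gives (a). The fourth, applied at the radii $r$ and $r^2$ with $\delta<\frac12$, gives (c).

To check (b), bias the law of the UIPT by the reciprocal of the degree of the root. The new law is unimodular \cite{AL} and has the same null sets, and the degree of the root still has an exponential tail. Let a vertex $x$ send unit mass to every vertex of $B(x,r)$ if $\deg x>\log^2r$ and $|B(x,r)|\le(2r)^5$. The expected mass sent by the root is at most $C(2r)^5e^{-c\log^2r}$, which is summable in $r$. By the mass transport principle and Borel--Cantelli, the root receives no mass once $r$ is large. For large $r$, every $x\in B(r)$ satisfies $|B(x,r)|\le|B(2r)|\le(2r)^5$. Hence all degrees in $B(r)$ are at most $\log^2r$.

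So Theorem~\ref{T:planar} applies to almost every realization of the map.
\end{proof}

\section{Polynomial growth}\label{sec:poly}

\begin{thm}\label{T:green}
Let $d>2$ be real. Let $G$ have degrees at most $\Delta$, and suppose that for all $x,y\in V$ and $r\ge1$,
\begin{equation}\label{eq:hyp}
g(x,y)\le C_1(1+\rho(x,y))^{2-d},\qquad|B(x,r)|\le C_1r^d.
\end{equation}
Then almost surely, for all large $n$,
\[
D_n\le\begin{cases}Cn^{2/(d+1)}&d\ne3,\\ Cn^{1/2}(\log n)^{1/4}&d=3.\end{cases}
\]
\end{thm}

A vertex-transitive graph with polynomial growth of degree $d\ge3$ has $|B(x,r)|\approx r^d$ and satisfies Gaussian upper bounds for the heat kernel; see \cite{HS} and \cite[\S\S5, 14]{W}. Summing those bounds over time gives \eqref{eq:hyp}. So clause \ref{c:poly} of Theorem~\ref{T:all} is a special case of Theorem~\ref{T:green}.

Throughout this section let $\sigma_r=\min\{n:D_n=r\}$. This is a bounded stopping time, since $\sigma_r\le|B(r)|$.

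\subsection{At most three dimensions}

\begin{proof}[Proof of Theorem~\ref{T:green} for $d\le3$]
Let $r=\lfloor D_n/2\rfloor$. We may assume that $r\ge\log n$. The set $A_{\sigma_r}$ is connected, so it contains vertices $z_1,\dots,z_r$ with $|z_i|=i$. For every $y$,
\[
\sum_{i=1}^rg(y,z_i)\le C_1\sum_{i=1}^r\big(1+\big||y|-i\big|\big)^{2-d}\le
\begin{cases}Cr^{3-d}&d<3,\\ C\log r&d=3.\end{cases}
\]
Summing \eqref{eq:last} over $z=z_1,\dots,z_r$ shows that $\capa A_{\sigma_r}$ is at least $cr^{d-2}$ when $d<3$, and at least $cr/\log r$ when $d=3$.

A vertex of $A_n$ at distance $D_n$ from $0$ is the end of a branch of length at least $r$ whose edges all arrived after $\sigma_r$. By Lemmas \ref{L:trans} and \ref{L:branch}, $r^3\le Cn^2/\capa A_{\sigma_r}$. This gives both bounds.
\end{proof}

\subsection{More than three dimensions}

We measure time by the clock
\[
t_k=\sum_{i<k}\frac1{\capa A_i},
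\]
which is the sum that governs the growth in \cite[\S4]{AAK}. On this clock the radius grows at most linearly, while the Green potential of the aggregate grows at a fixed rate at each of its points. Martingales built from the Green function are a standard tool for internal DLA; see for example \cite{JLS}.

\begin{lemma}\label{L:pot}
Assume \eqref{eq:hyp}. Almost surely, for all large $r$ and all $z\in A_{\sigma_r}$,
\[
\sum_{y\in A_{\sigma_{2r}}}g(y,z)\ge\frac r{16\Delta^2}.
\]
\end{lemma}

\begin{proof}
Let $T=t_{\sigma_{2r}}-t_{\sigma_r}$ and $Z_k=\sum_{x\in A_k}2^{|x|}$. By \eqref{eq:glue}, each edge of $\partial A_k$ has probability at most $1/\capa A_k$. Hence
\[
\E(Z_{k+1}\mid\F_k)\le Z_k\Big(1+\frac{2\Delta}{\capa A_k}\Big),
\]
and $Z_ke^{-2\Delta t_k}$ is a supermartingale. We have $Z_{\sigma_r}\le C_1r^d2^r$ and $Z_{\sigma_{2r}}\ge4^r$. Optional stopping gives $\E e^{-2\Delta T}\le C_1r^d2^{-r}$, and therefore
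\begin{equation}\label{eq:speed}
\P\Big(T\le\frac r{8\Delta}\Big)\le C_1r^d2^{-r}e^{r/4}.
\end{equation}

Now condition on $\F_{\sigma_r}$ and fix $z\in A_{\sigma_r}$. For $k\ge\sigma_r$, \eqref{eq:glue} and \eqref{eq:last} give
\[
\E\big(g(e^-_{k+1},z)\mid\F_k\big)=\frac1{\capa A_k}\sum_{y\in A_k}g(y,z)\deg(y)E_{A_k}(y)=\frac1{\capa A_k}.
\]
Put $Q_z=\sum_{\sigma_r<k\le\sigma_{2r}}g(e_k^-,z)$. Each term lies in $[0,C_1]$, and $e^{-u}\le1-\frac35u$ for $u\in[0,1]$. Applying this at each step, and stopping at $\sigma_{2r}$, we obtain
\[
\E\Big(\exp\Big(\frac{\frac35T-Q_z}{C_1}\Big)\,\Big|\,\F_{\sigma_r}\Big)\le1.
\]
Since $\frac35\cdot\frac18>\frac1{16}$, it follows that
\begin{equation}\label{eq:mass}
\P\Big(T>\frac r{8\Delta},\ Q_z\le\frac r{16\Delta}\,\Big|\,\F_{\sigma_r}\Big)\le e^{-cr}.
\end{equation}

There are at most $C_1r^d$ choices of $z$. By \eqref{eq:speed}, \eqref{eq:mass} and Borel--Cantelli, for all large $r$ we have $Q_z>r/(16\Delta)$ for every $z\in A_{\sigma_r}$. Finally, a vertex occurs as $e_k^-$ at most $\Delta$ times, so $Q_z\le\Delta\sum_{y\in A_{\sigma_{2r}}}g(y,z)$.
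\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:green} for $d>3$]
Let $r$ be large, and put $s=\lceil\eps\sqrt r\rceil$ and $J=\lfloor r/s\rfloor$. By \eqref{eq:hyp} and a dyadic decomposition, $\sum_{y\in B(z,s)}g(y,z)\le Cs^2$ for every $z$. Fix $\eps$ so small that this is at most $r/(32\Delta^2)$.

Choose $z_1,\dots,z_J\in A_{\sigma_r}$ with $|z_j|=js$. By Lemma~\ref{L:pot},
\[
\sum_{y\in A_{\sigma_{2r}}}\sum_{j=1}^Jg(y,z_j)\1\{\rho(y,z_j)>s\}\ge\frac{Jr}{32\Delta^2}.
\]
Since $d>3$, for each $y$ the inner sum is at most
\[
C_1\sum_{j=1}^J\max\big\{s,\big||y|-js\big|\big\}^{2-d}\le Cs^{2-d}.
\]
Therefore
\[
\sigma_{2r}+1=|A_{\sigma_{2r}}|\ge cJrs^{d-2}\ge cr^{(d+1)/2}.
\]
Take $r=\lfloor D_n/2\rfloor$, which tends to infinity with $n$. Then $\sigma_{2r}\le n$, and so $D_n\le Cn^{2/(d+1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007).

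\bibitem{AAK} G. Amir, O. Angel and G. Kozma, \emph{One-dimensional long-range diffusion limited aggregation II: the transient case}, arXiv:1306.4654.

\bibitem{A} O. Angel, \emph{Growth and percolation on the uniform infinite planar triangulation}, Geom. Funct. Anal. 13 (2003).

\bibitem{AS} O. Angel and O. Schramm, \emph{Uniform infinite planar triangulations}, Comm. Math. Phys. 241 (2003).

\bibitem{BY} I. Benjamini and A. Yadin, \emph{Upper bounds on the growth rate of diffusion limited aggregation}, arXiv:1705.06095.

\bibitem{GN} O. Gurel-Gurevich and A. Nachmias, \emph{Recurrence of planar graph limits}, Ann. of Math. 177 (2013).

\bibitem{GM} E. Gwynne and J. Miller, \emph{Random walk on random planar maps: spectral dimension, resistance and displacement}, Ann. Probab. 49 (2021).

\bibitem{GP} E. Gwynne and J. Pfeffer, \emph{External diffusion-limited aggregation on a spanning-tree-weighted random planar map}, Ann. Probab. 49 (2021).

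\bibitem{H} T. C. Halsey, \emph{Some consequences of an equation of motion for diffusive growth}, Phys. Rev. Lett. 59 (1987).

\bibitem{HS} W. Hebisch and L. Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. 21 (1993).

\bibitem{JLS} D. Jerison, L. Levine and S. Sheffield, \emph{Logarithmic fluctuations for internal DLA}, J. Amer. Math. Soc. 25 (2012).

\bibitem{K87} H. Kesten, \emph{How long are the arms in DLA?}, J. Phys. A 20 (1987).

\bibitem{K90} H. Kesten, \emph{Upper bounds for the growth rate of DLA}, Physica A 168 (1990).

\bibitem{L} J. R. Lee, \emph{Relations between scaling exponents in unimodular random graphs}, Geom. Funct. Anal. 33 (2023).

\bibitem{LS} I. Losev and S. Smirnov, \emph{How long are the arms in DBM?}, arXiv:2307.14931.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

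\bibitem{M} D. Mithal, \emph{Internal diameter bounds for DLA on random planar maps under invariance principles}, arXiv:2611.18540.

\bibitem{WS} T. A. Witten and L. M. Sander, \emph{Diffusion-limited aggregation, a kinetic critical phenomenon}, Phys. Rev. Lett. 47 (1981).

\bibitem{W} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
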